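\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\ol}{\overline}

\begin{document}

\title[A short proof of smoothing for fractional NLS]{A short proof of smoothing for the cubic fractional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdo\u{g}an, G\"urel and Tzirakis proved that the nonlinear part of an $H^s$ solution of the periodic cubic fractional Schr\"odinger equation gains up to $\min(2\alpha-1,2s+\alpha-1)$ derivatives. We give a short proof of their theorem, including the endpoint gain $2\alpha-1$. The proof rests on one trilinear inequality at fixed time. This inequality bounds a normal form and, by duality, also yields the Strichartz estimate that controls the remainder. No quintilinear estimate is needed. The argument requires less regularity than the original one, and it applies on the real line as well.
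\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{sch}
\left\{
\begin{array}{l}
iu_t+(-\Delta)^\alpha u=\kappa|u|^2u,\quad x\in\K,\quad t\in\R,\\
u(x,0)=u_0(x)\in H^s(\K).
\end{array}
\right.
\end{equation}
Throughout, $\frac12<\alpha\le1$, $\kappa=\pm1$, and $\K$ is $\T=\R/2\pi\Z$ or $\R$. For $\alpha=1$ this is the cubic NLS equation. For $\alpha<1$ it arises in fractional quantum mechanics, \cite{laskin}, and as a limit of lattice models with long range interactions, \cite{kay}.

Local wellposedness on the torus is due to Bourgain, \cite{bou}, for $\alpha=1$ and $s\ge0$, and to Demirbas, Erdo\u{g}an and Tzirakis, \cite{det}, for $\alpha<1$ and $s>\frac{1-\alpha}2$. Cho, Hwang, Kwon and Lee, \cite{kwon}, treated $s\ge\frac{1-\alpha}2$ on both domains.

After a phase rotation, the periodic solution differs from the linear evolution by a function smoother than the data. In \cite{talbot} and \cite{det} this was proved for every gain $a<\min(\alpha-\frac12,2s+\alpha-1)$. Kappeler, Schaad and Topalov, \cite{kst}, used complete integrability to gain a full derivative for the defocusing cubic NLS with $s\ge2$. Erdo\u{g}an, G\"urel and Tzirakis, \cite{egt}, then obtained, for both signs and $s>\frac34-\frac\alpha2$, every gain $a$ with
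\begin{equation}\label{range}
a\le2\alpha-1\qquad\text{and}\qquad a<2s+\alpha-1.
\end{equation}
Theirs is the only proof of this result that we know. Related later work includes that of McConnell, \cite{mcc}, on higher powers on $\T$. On $\R$, Correia and Silva, \cite{cs}, treated $\alpha=1$ and $s>0$ by infinitely many normal form reductions, and Cavalcante and Huaroto, \cite{ch}, obtained low regularity smoothing for the fractional equation.

Our purpose is to give a simpler proof of the main theorem of \cite{egt}. We set $P=\frac1\pi\|u_0\|_{L^2}^2$ on $\T$ and $P=0$ on $\R$.

\begin{theorem}\label{thm:1}
Let $\K=\T$ and $s>\frac12-\frac\alpha4$, and assume \eqref{range}. Let $u$ be the solution of \eqref{sch} and $T$ its local existence time. Then
\begin{equation}\label{main}
\big\|u(t)-e^{it(-\Delta)^\alpha-i\kappa Pt}u_0\big\|_{C([0,T];H^{s+a})}\les\|u_0\|_{H^s}^3+\|u_0\|_{H^s}^5.
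\end{equation}
\end{theorem}

Since $\frac12-\frac\alpha4\le\frac34-\frac\alpha2$, this contains \cite[Theorem 1.1]{egt}, where the phase is written for $\kappa=1$. We deduce it from an a priori bound that holds on intervals of any length.

\begin{theorem}\label{thm:2}
Let $\K=\T$ and $s>\frac14$, and assume \eqref{range}. Suppose that $u\in C([0,T];H^s)\cap L^2([0,T];L^\infty)$ solves \eqref{sch}, where $T>0$ is arbitrary. Then $u(t)-e^{it(-\Delta)^\alpha-i\kappa Pt}u_0$ belongs to $C([0,T];H^{s+a})$, and
\begin{multline}\label{apriori}
\big\|u(t)-e^{it(-\Delta)^\alpha-i\kappa Pt}u_0\big\|_{H^{s+a}}\les\|u_0\|_{H^s}^3+\|u(t)\|_{H^s}^3\\
+\int_0^t\|u(t')\|_{H^s}^3\big(1+\|u(t')\|_{L^\infty}^2\big)\,dt'.
\end{multline}
\end{theorem}

On the line the same argument loses only the endpoint.

\begin{theorem}\label{thm:3}
Let $\K=\R$, $s>\frac{1-\alpha}2$ and $a<\min(2\alpha-1,2s+\alpha-1)$. Then the conclusions of Theorem~\ref{thm:2} hold for every solution in $C([0,T];H^s)\cap L^2([0,T];L^\infty)$. If $\alpha<1$, the local solution of \cite{kwon} satisfies \eqref{main}.
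\end{theorem}

The proof in \cite{egt} separates nearly resonant from nonresonant frequencies, integrates the latter by parts in time, and expands the remainder on the Fourier side. This produces two cubic and three quintic terms. For $s\le\frac12$, two of the quintic terms require a quintilinear $X^{s,b}$ estimate, which rests on two lattice sum lemmas with seven cases between them. We keep the phase rotation and the integration by parts, and make three changes.
\begin{enumerate}
\item We divide by $1+i\Phi$ instead of the resonance function $\Phi$. No frequencies have to be set aside, and only one trilinear operator $B$ appears.
\item We do not expand the remainder. It is $B$ applied to $u$, $u$ and the nonlinearity, and the nonlinearity lies in $L^1_tH^s_x$ once $u\in L^2_tL^\infty_x$.
\item We prove the bound for $B$ for negative $a$ too, at no extra cost. The case $a=-2s$ gives an $L^4_{t,x}$ Strichartz estimate, and Sobolev embedding then gives $u\in L^4_tL^\infty_x$.
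\end{enumerate}
Bourgain spaces enter only because the solution and the time $T$ in Theorem~\ref{thm:1} are constructed in them. No estimate from \cite{egt} is used.

The individual devices have precedents. Integration by parts in time was applied to periodic smoothing in \cite{et}, following \cite{bit}. Regularized denominators appear in \cite{gms}, and operators with symbol $\la\Phi\ra^{-\sigma}$, $\sigma<1$, are central in \cite{cs}. Normal form remainders are commonly bounded through $L^\infty_x$ norms, see e.g.\ \cite{ip}, and \cite{mt} combines resonance arguments with Strichartz estimates on the torus. The $L^4_{t,x}$ estimate was first proved in \cite{det}, by a separate case analysis that starts from the same expansion as ours. What we add is the reduction of the whole theorem to one inequality, with an elementary proof.

Section 2 fixes notation and proves two pointwise bounds. Section 3 completes the proofs of Theorems~\ref{thm:1} and~\ref{thm:2}. The rest is independent of Theorem~\ref{thm:1}: Section 4 treats the line, and an appendix lowers the threshold on the torus to $s>\frac14$.

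\section{Notation and Preliminaries}

We write $\la k\ra=(1+k^2)^{1/2}$ and $f_k=\widehat f(k)=\frac1{2\pi}\int_\K f(x)e^{-ikx}dx$. The $H^s$ norm is the $\ell^2(\Z)$ or $L^2(\R)$ norm of $\la k\ra^sf_k$. The linear group $S(t)=e^{it(-\Delta)^\alpha}$ multiplies $f_k$ by $e^{it|k|^{2\alpha}}$. Implicit constants depend only on the exponents. We use the classical product estimate (see \cite[Lemma A.8]{tao}; a partition of unity transfers it to $\T$)
\begin{equation}\label{moser}
\big\||f|^2f\big\|_{H^s}\les\|f\|_{L^\infty}^2\|f\|_{H^s},\qquad s>0.
\end{equation}

Let $\|u\|_{X^{s,b}}=\|S(-t)u\|_{H^b_t(\R;H^s_x)}$, and let $X^{s,b}_T$ be the space of restrictions to $[0,T]$. The local theory states the following; see \cite{bou,etbook} for $\K=\T$ and $\alpha=1$, and \cite{det,kwon} for $\alpha<1$. If $s>\frac{1-\alpha}2$, there are $b>\frac12$ and a local existence time $T=T(\|u_0\|_{H^s})\le1$ such that \eqref{sch} has a unique solution in $X^{s,b}_T\subset C([0,T];H^s)$, and
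\begin{equation}\label{lwp}
\|u\|_{C([0,T];H^s)}\les\|u\|_{X^{s,b}_T}\les\|u_0\|_{H^s}.
\end{equation}
(In \cite{det} this is obtained for $e^{i\kappa Pt}u$. The factor does not affect the norms that we bound with \eqref{lwp}.)

For real $k,m,n$ we always put
\begin{gather*}
k_1=k+m,\qquad k_2=k+m+n,\qquad k_3=k+n,\\
\Phi=|k_1|^{2\alpha}-|k_2|^{2\alpha}+|k_3|^{2\alpha}-|k|^{2\alpha},\qquad
M=\frac{\la k\ra^{s+a}}{\la k_1\ra^s\la k_2\ra^s\la k_3\ra^s\la\Phi\ra}.
\end{gather*}
Both $\Phi$ and $M$ are symmetric in $m$ and $n$. The first of our two lemmas is from \cite{det}. We include the standard one-line proof.

\begin{lemma}\label{lem:phase}
If $mn\ne0$, then $|\Phi|\ges|mn|\,(|k|+|m|+|n|)^{2\alpha-2}$.
\end{lemma}

\begin{proof}
We have $\Phi=-2\alpha(2\alpha-1)\int_0^m\int_0^n|k+x+y|^{2\alpha-2}\,dy\,dx$, and $2\alpha-2\le0$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $s>0$, assume \eqref{range}, and set $\eps=\min(s,2s+\alpha-1-a)>0$. If $1\le|n|\le|m|$, then
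$$
M\les\frac1{|n|}\big(|n|^{-\eps}+\la k+n\ra^{-\eps}\big).
$$
\end{lemma}

\begin{proof}
Case 1. $|m|\le\la k\ra/4$. Here $\la k_j\ra\approx\la k\ra$ for $j=1,2,3$, and Lemma~\ref{lem:phase} gives $\la\Phi\ra\ge|\Phi|^{1/2}\ges|n|\la k\ra^{\alpha-1}$. Since $|n|\le\la k\ra$,
$$
M\les|n|^{-1}\la k\ra^{a-2s+1-\alpha}\le|n|^{-1-\eps}.
$$

\noindent
Case 2. $|m|>\la k\ra/4$. Now Lemma~\ref{lem:phase} gives $|\Phi|\ges|n||m|^{2\alpha-1}\ges|n|\la k\ra^a$. Also $\la k\ra\le\la k_3\ra+|n|$ and $|n|=|k_2-k_1|\le\la k_1\ra\la k_2\ra$. Hence
$$
M\les\frac1{|n|}\Big(\frac{\la k_3\ra+|n|}{|n|\la k_3\ra}\Big)^s=\frac1{|n|}\Big(\frac1{|n|}+\frac1{\la k+n\ra}\Big)^s,
$$
and $s\ge\eps$.
\end{proof}

\section{Fractional NLS on the Torus}

We begin with the normal form. Let $u$ be as in Theorem~\ref{thm:2}. By \eqref{moser} the nonlinearity is in $L^1([0,T];H^s)$, so $S(-t)u(t)$ is absolutely continuous with values in $H^s$. In particular $\partial_t\|u\|_{L^2}^2=2\operatorname{Re}\int(-i\kappa)|u|^4dx=0$, and $P=\frac1\pi\|u(t)\|_{L^2}^2$ for all $t$.

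Replace $u$ by $e^{i\kappa Pt}u$, which leaves the right side of \eqref{apriori} unchanged. The function to be estimated is now $u(t)-S(t)u_0$, and the equation reads
\begin{equation}\label{eq:w}
u_t=i(-\Delta)^\alpha u+w,\qquad w=-i\kappa\,\cN(u),\qquad \cN(u)=(|u|^2-P)u.
\end{equation}
From \eqref{moser} and $P\le2\|u(t)\|_{L^\infty}^2$ we get
\begin{equation}\label{wbound}
\|w(t)\|_{H^s}\les\|u(t)\|_{L^\infty}^2\|u(t)\|_{H^s}.
\end{equation}
In the series $\widehat{|u|^2u}(k)=\sum_{m,n}u_{k_1}\ol{u_{k_2}}u_{k_3}$, the terms with $m=0$ add up to $\frac P2u_k$, and so do those with $n=0$. Therefore
\begin{equation}\label{Nseries}
\widehat{\cN(u)}(k)=\sum_{m,n\in\Z}c_{mn}\,u_{k_1}\ol{u_{k_2}}u_{k_3},\qquad c_{mn}=1-\delta_{m0}-\delta_{n0}.
\end{equation}
Note that $c_{mn}=0$ if exactly one of $m,n$ is zero, and $|c_{mn}|=1$ otherwise. Define
$$
\widehat{B(f,g,h)}(k)=\sum_{m,n\in\Z}\frac{c_{mn}}{1+i\Phi}\,f_{k_1}\ol{g_{k_2}}h_{k_3},\qquad B(f)=B(f,f,f).
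$$

Let $v=S(-t)u$, so that $v_t=S(-t)w$. Fix $k,m,n$ and put $V=v_{k_1}\ol{v_{k_2}}v_{k_3}$. Then $e^{-it|k|^{2\alpha}}u_{k_1}\ol{u_{k_2}}u_{k_3}=e^{it\Phi}V$. Integration by parts gives, for every value of $\Phi$,
$$
\int_0^te^{it'\Phi}V\,dt'=\frac1{1+i\Phi}\Big(e^{it\Phi}V(t)-V(0)+\int_0^te^{it'\Phi}(V-V')\,dt'\Big).
$$
Multiply by $c_{mn}e^{it|k|^{2\alpha}}$ and sum in $m,n$. Since $B$ is symmetric in its first and third arguments, the result is
\begin{multline}\label{nf}
\int_0^tS(t-t')\,\cN(u)\,dt'=B(u(t))-S(t)B(u_0)\\
+\int_0^tS(t-t')\big[B(u)-2B(w,u,u)-B(u,w,u)\big]\,dt'.
\end{multline}
Sums and integrals may be exchanged. On the left, $(u_k)$ is bounded in $\ell^{3/2}$ because $s>\frac16$, so \eqref{Nseries} converges absolutely, with a bound uniform in time, by Young's inequality. On the right, absolute convergence follows from \eqref{wbound} and the next proposition.

\begin{prop}\label{prop:B}
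Let $s>0$, and let $a\in\R$ satisfy \eqref{range}. Then
\begin{equation}\label{tri}
\Big\|\la k\ra^{s+a}\sum_{m,n}\frac{|c_{mn}|}{\la\Phi\ra}\,|f_{k_1}g_{k_2}h_{k_3}|\Big\|_{\ell^2_k}\les\|f\|_{H^s}\|g\|_{H^s}\|h\|_{H^s}.
\end{equation}
In particular $\|B(f,g,h)\|_{H^{s+a}}\les\|f\|_{H^s}\|g\|_{H^s}\|h\|_{H^s}$.
\end{prop}

\begin{proof}
Let $F_k=\la k\ra^s|f_k|$, define $G$ and $H$ likewise, and normalize all three in $\ell^2$. We must bound $\sum_{m,n}|c_{mn}|\,M\,F_{k_1}G_{k_2}H_{k_3}$ in $\ell^2_k$. The term $m=n=0$ is $\la k\ra^{a-2s}F_kG_kH_k\le H_k$.

By symmetry, it remains to sum over $1\le|n|\le|m|$. The bound of Lemma~\ref{lem:mult} does not depend on $m$, and $\sum_mF_{k+m}G_{k+m+n}\le1$. The sum is therefore at most a constant times
$$
\sum_{n\ne0}\frac{H_{k+n}}{|n|^{1+\eps}}+\sum_{n\ne0}\frac{\la k+n\ra^{-\eps}H_{k+n}}{|n|}.
$$
Both terms are convolutions. The first is bounded in $\ell^2_k$ because its kernel is summable. For the second, fix a finite $q>\max(2,1/\eps)$. By the inequalities of Young and H\"older, its $\ell^2_k$ norm is at most
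\[
\big\||n|^{-1}\big\|_{\ell^{q'}(\Z\setminus\{0\})}\,\big\|\la k\ra^{-\eps}\big\|_{\ell^q}\,\|H\|_{\ell^2}\les1.\qedhere
\]
\end{proof}

The same inequality supplies the $L^\infty_x$ bound.

\begin{prop}\label{prop:str}
Let $s>\frac12-\frac\alpha4$. Then
\begin{equation}\label{str}
\|S(t)g\|_{L^4([0,1];L^\infty)}\les\|g\|_{H^s}.
\end{equation}
Consequently $\|u\|_{L^4([0,T];L^\infty)}\les\|u\|_{X^{s,b}_T}$ for $b>\frac12$ and $T\le1$.
\end{prop}

\begin{proof}
Write $s=r+\sigma$ with $r>\frac{1-\alpha}4$ and $\sigma>\frac14$. For a trigonometric polynomial $g$,
$$
\int_0^1\!\!\int_\T|S(t)g|^4dx\,dt=2\pi\sum_{k,m,n}\ol{g_k}\,g_{k_1}\ol{g_{k_2}}g_{k_3}\int_0^1e^{it\Phi}dt
\les\sum_k|g_k|\sum_{m,n}\frac{|g_{k_1}g_{k_2}g_{k_3}|}{\la\Phi\ra}.
$$
The terms with $mn=0$ contribute $\les\|g\|_{L^2}^4$. For the others, apply the Cauchy--Schwarz inequality in $k$ with weights $\la k\ra^{\pm r}$, and then \eqref{tri} with $(s,a)$ replaced by $(r,-2r)$. This pair satisfies \eqref{range} precisely because $4r>1-\alpha$. We obtain
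$$
\|S(t)g\|_{L^4([0,1]\times\T)}\les\|g\|_{H^r}.
$$
Apply this to $\la\partial_x\ra^\sigma g$ and use the Sobolev inequality $\|f\|_{L^\infty}\les\|\la\partial_x\ra^\sigma f\|_{L^4}$. This proves \eqref{str}, by density.

The last claim is the usual transference. If $u\in X^{s,b}$, Fourier inversion in time for $S(-t)u$ gives $u(t)=\int_\R e^{it\lambda}S(t)g^\lambda\,d\lambda$. Here $\int\|g^\lambda\|_{H^s}d\lambda\les\|u\|_{X^{s,b}}$ by the Cauchy--Schwarz inequality, as $b>\frac12$. Now use Minkowski's inequality and \eqref{str}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By \eqref{eq:w}, the difference $u(t)-S(t)u_0$ is $-i\kappa$ times the left side of \eqref{nf}. Proposition~\ref{prop:B} bounds the $H^{s+a}$ norm of the right side by a constant times
$$
\|u(t)\|_{H^s}^3+\|u_0\|_{H^s}^3+\int_0^t\big(\|u\|_{H^s}^3+\|u\|_{H^s}^2\|w\|_{H^s}\big)\,dt'.
$$
Inserting \eqref{wbound} gives \eqref{apriori}. The right side of \eqref{nf} is continuous in $H^{s+a}$, because $B$ is continuous from $(H^s)^3$ to $H^{s+a}$ and the bracket belongs to $L^1([0,T];H^{s+a})$.
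\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{lwp}, Proposition~\ref{prop:str} and $T\le1$,
$$
\|u\|_{C([0,T];H^s)}+\|u\|_{L^2([0,T];L^\infty)}\les\|u_0\|_{H^s}.
$$
Since $s>\frac14$, Theorem~\ref{thm:2} applies, and the right side of \eqref{apriori} is $\les\|u_0\|_{H^s}^3+\|u_0\|_{H^s}^5$.
\end{proof}

\noindent\textbf{Remark.} The energy estimate \cite[Theorem 1.2]{egt} also follows from \eqref{nf}. Let $s\ge r>\frac12$ and $a\le2\alpha-1$. Use $\la k\ra^{s-r}\les\sum_j\la k_j\ra^{s-r}$ and \eqref{tri} at regularity $r$, so that only one argument of $B$ is measured in $H^s$. Since $H^r\subset L^\infty$, the bound \eqref{wbound} at regularities $r$ and $s$ shows that the right side of \eqref{apriori} can be replaced by
$$
\|u_0\|_{H^s}\|u_0\|_{H^r}^2+\|u(t)\|_{H^s}\|u(t)\|_{H^r}^2+\int_0^t\|u\|_{H^s}\big(\|u\|_{H^r}^2+\|u\|_{H^r}^4\big)\,dt'.
$$

\section{Fractional NLS on the Real Line}

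Here $\cN(u)=|u|^2u$, and $B$ is defined with $c_{mn}=1$ and with integrals in place of sums. The only new region is $\min(|m|,|n|)<1$.

\begin{prop}\label{prop:R}
If $s>0$ and $0\le a<\min(2\alpha-1,2s+\alpha-1)$, then the integral version of \eqref{tri} holds on $\R$.
\end{prop}

\begin{proof}
Assume $|n|\le|m|$. For $|n|\ge1$ the proof of Proposition~\ref{prop:B} applies unchanged. For $0<|n|<1$ we claim that $M\les|n|^{-\theta}$, where $\theta=\frac a{2\alpha-1}\in[0,1)$.

If $|m|\le\la k\ra/4$, then $M\les\la k\ra^{a-2s}\le1$. Otherwise Lemma~\ref{lem:phase} gives $\la\Phi\ra\ge|\Phi|^\theta\ges|n|^\theta\la k\ra^a$, and the claim follows from $\la k\ra\les\la k_1\ra\la k_2\ra\la k_3\ra$. After integrating in $m$ as before, we are left with the convolution of $H$ with the integrable kernel $|n|^{-\theta}\mathbf 1_{|n|<1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We may assume $a\ge0$. The derivation of \eqref{nf} used only the relation $u_t=i(-\Delta)^\alpha u+w$ and absolute convergence. Thus \eqref{nf} holds for the spatial mollifications of $u$ and $w$. When the mollification is removed, the right side converges in $H^{s+a}$ by Proposition~\ref{prop:R}. The left side converges in $L^2$, because $u\in L^\infty_tL^2_x\cap L^2_tL^\infty_x\subset L^3_tL^6_x$. So \eqref{nf} holds for $u$, and the proof of Theorem~\ref{thm:2} goes through.

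For the last statement, repeat the proof of Theorem~\ref{thm:1} with \eqref{str} replaced by the estimate of Kenig, Ponce and Vega, \cite{kpv} (see also \cite[Section 1]{kwon}):
\[
\|S(t)g\|_{L^4(\R;L^\infty(\R))}\les\big\||\partial_x|^{\frac{1-\alpha}2}g\big\|_{L^2}.\qedhere
\]
\end{proof}

For $a<2\alpha-1$ the remark in Section 3 carries over, and it recovers the estimate of \cite[Theorem 1.3]{egt}.

\section*{Appendix. Lower Regularity on the Torus}

The estimate \eqref{str} holds for all $s>\frac14$, and hence so does Theorem~\ref{thm:1}. Strichartz estimates with this loss are known on compact manifolds, \cite{bgt,dinh}. On $\T$ we can derive the one we need from Lemma~\ref{lem:phase}.

Suppose that $g_k=0$ for $|k|>N$, where $N\ge2$. Let $\rho=|S(t)g|^2$ and $A_n=\sum_k|g_kg_{k+n}|^2$, so that $\sum_nA_n\les\|g\|_{L^2}^4$. The Fourier coefficients of $\rho$ are
$$
\rho_n(t)=\sum_ke^{it(|k+n|^{2\alpha}-|k|^{2\alpha})}g_{k+n}\ol{g_k}.
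$$
They vanish for $|n|>2N$, and $\rho_0\les\|g\|_{L^2}^2$. For $0<|n|\le2N$ we expand the square, and use Lemma~\ref{lem:phase} and the Cauchy--Schwarz inequality in $k$:
$$
\int_0^1|\rho_n|^2dt\les\sum_{k,m}\frac{|g_kg_{k+n}|\,|g_{k+m}g_{k+m+n}|}{\la\Phi\ra}
\les A_n\Big(1+\sum_{0<|m|\le2N}\frac{N^{2-2\alpha}}{|mn|}\Big)\les\frac N{|n|}A_n.
$$
The last step uses $\alpha>\frac12$. By the Cauchy--Schwarz inequality in $n$,
$$
\|S(t)g\|_{L^4([0,1];L^\infty)}^2\le\sum_n\|\rho_n\|_{L^2([0,1])}\les(N\log N)^{1/2}\|g\|_{L^2}^2.
$$
Summing over dyadic frequency blocks gives \eqref{str} for $s>\frac14$.

For $\frac{1-\alpha}2<s\le\frac14$ we have $2s+\alpha-1\le\alpha-\frac12$, so the gains \eqref{range} are already given by \cite{talbot,det}. Smoothing in the range \eqref{range} therefore holds on $\T$ for every $s>\frac{1-\alpha}2$.

\end{document}
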